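\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RRep}{\mathcal{R}\mathrm{ep}^{\infty}}
\newcommand{\URRep}{\hat{\mathcal{R}}\mathrm{ep}^{\infty}}
\newcommand{\SRep}{\hat{\mathcal{R}}\mathrm{ep}^{\infty}_{\mathrm{sm}}}
\newcommand{\PRep}{\mathcal{P}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\underline{\mathrm{Hom}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ainf}{\mathsf{A}_\infty}
\newcommand{\Linf}{\mathsf{L}_\infty}
\newcommand{\DD}{\mathsf{D}}
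\newcommand{\JJ}{\mathcal{I}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\sh}{\mathrm{sh}}

\title{The Riemann--Hilbert correspondence for\\ representations up to homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the integration $\Ainf$ functor of Arias Abad and Sch\"atz is a quasi-equivalence from the representations up to homotopy of a Lie algebroid to the smooth unital representations up to homotopy of its infinity groupoid. No integrability, regularity or compactness is assumed, and the result holds for all $\Linf$-algebroids of finite type.

As consequences we obtain an $\Ainf$ de Rham theorem for $\Linf$-algebroids and a proof of a conjecture of Zeng on foliations. We also show that differentiating a representation up to homotopy of a Lie groupoid and then integrating it gives, up to homotopy, its pull back to the infinity groupoid.
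\end{abstract}

\tableofcontents

\section{Introduction}

Our aim is to prove Lie's second theorem for representations up to homotopy: such a representation of a Lie algebroid $A$ carries the same information as a smooth representation up to homotopy of the infinity groupoid $\Pi_\infty(A)$.

For ordinary representations, the classical theorem has two halves. The first says that parallel transport turns a representation of $A$ into one of the source simply connected groupoid. The second says that every smooth representation of the groupoid, and every morphism, is obtained in this way. For representations up to homotopy, the first half is due to Arias Abad and Sch\"atz \cite{AS}. Building on work of Gugenheim \cite{Gu}, Igusa \cite{Ig} and Block--Smith \cite{BS}, they constructed an $\Ainf$ functor
\[
\int:\RRep(A)\longrightarrow \URRep(\Pi_\infty(A)).
\]
Here we prove the second half.

The rest of this introduction reviews earlier work and describes the result and its proof. Section~\S\ref{s:smooth} contains the definitions. In Section~\S\ref{s:families} we introduce simplices that depend on differential graded parameters, and in Section~\S\ref{s:functor} we use them to prove the main theorem. Section~\S\ref{s:examples} is devoted to examples and applications. Two standard facts from analysis are proved in the Appendix.

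\subsection{General comments on earlier work}

For $A=TM$ with $M$ compact, Block and Smith \cite{BS} proved that integration is a quasi-equivalence. Chuang, Holstein and Lazarev \cite{CHL} obtained a correspondence of this kind for arbitrary manifolds. In this case no smoothness needs to be imposed on the global side. For other algebroids it does, as Example~\ref{ex:character} shows.

The closest result to ours is due to Zeng \cite{Z1}, and concerns regular foliations. He considers smooth representations whose fiberwise cohomology has locally constant rank, replaces the complexes of morphisms by their sheafifications, and proves that integration is a quasi-equivalence when $M$ is compact. He conjectures that the sheafification does not change the cohomology. An affine singular foliation is treated in \cite{Z2}. Holtrop and Pedregal \cite{HP} have extended the functor $\int$ to higher Lie algebroids and to connections that need not be flat. We know of no earlier equivalence theorem for arbitrary Lie algebroids.

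On the level of cohomology, the continuous cohomology of Sullivan's realizations was studied by Brown and Szczarba \cite{BrS}. For finite dimensional (higher) groupoids and stacks there are van Est theorems, which require connectivity assumptions; see \cite{Cr,AS2,Nu,CdH}.

\subsection{The problem}

The simplices of $\Pi_\infty(A)$ are morphisms $T\Delta_k\to A$, so it makes sense to speak of smooth families of them. Let $\SRep(\Pi_\infty(A))$ be the $dg$-category of unital representations up to homotopy on graded vector bundles, in which structure operators and morphisms are smooth on all such families. The problem is to compare it with $\RRep(A)$. We work with $\Linf$-algebroids of finite type, which include Lie algebroids and Lie $n$-algebroids. As in \cite{AS,BS,Z1}, the coefficients are graded vector bundles of finite total rank.

\begin{maintheorem}
For every $\Linf$-algebroid $A$, the $\Ainf$ functor
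\[
\int:\RRep(A)\longrightarrow\SRep(\Pi_\infty(A))
\]
is a quasi-equivalence. Moreover, it induces a bijection on isomorphism classes of objects, and every smooth unital representation is isomorphic to the integral of a representation of $A$ on the same complex of vector bundles.
\end{maintheorem}

For regular foliations this removes the three restrictions in \cite{Z1}, and it implies Zeng's conjecture (Corollary~\ref{cor:zeng}). Our method also settles a question left open in \cite[\S5.2]{AS}. Let $G$ be a Lie groupoid integrating $A$, let $\Psi$ be the differentiation functor, and let $\pi$ be the natural map from $\Pi_\infty(A)$ to the nerve of $G$. Arias Abad and Sch\"atz expected $\int\circ\,\Psi$ and $\pi^*$ to be homotopic. This is Theorem~\ref{thm:triangle}.

The proof of the main theorem goes through a third $dg$-category $\PRep(A)$, whose objects assign holonomies to families of simplices parametrized by differential graded manifolds. It comes with $dg$-functors
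\[
\RRep(A)\ \xleftarrow{\ \ r\ \ }\ \PRep(A)\ \xrightarrow{\ \ p\ \ }\ \SRep(\Pi_\infty(A)).
\]
The first remembers only the vertices, and the second only the ungraded parameters. Integration with parameters gives a section $\JJ$ of $r$ with $p\circ\JJ=\int$. The functor $r$ is quasi-fully faithful because simplices are contractible. To treat $p$, we rescale the parameters of positive degree by coordinate functions on the simplex. This does not preserve morphisms of $dg$-algebras, but we show that cochains extend canonically to a larger class of maps which it does preserve. Both contractions are global, so neither subdivision nor descent is needed.

The use of a complex with two augmentations follows van Est and Crainic \cite{Cr}. The rescaling adapts the familiar contraction of the simplicial algebra of forms on simplices, from Sullivan's theory \cite{Su}. The analytic input, Lemma~\ref{lem:retract}, is a variant of results of \v{S}evera and \v{S}ira\v{n} \cite{SS}.

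\section{Smooth representations up to homotopy}\label{s:smooth}

In this section we fix notation and recall what we need from \cite{AS}, whose sign conventions we follow. Manifolds are Hausdorff and second countable.

\subsection{Definitions}

\begin{definition}
An \emph{$\Linf$-algebroid} $A$ over $M$ is a differential graded commutative algebra
\[
\Omega(A)=\Gamma(\mathrm{Sym}\,W),\qquad W=\bigoplus_{j\geq1}W^j,
\]
where each $W^j$ is a vector bundle of finite rank over $M$, placed in degree $j$. The differential is denoted by $Q$.

A \emph{representation up to homotopy} of $A$ is a graded vector bundle $E$ of finite total rank, together with a differential $D$ that makes $\Omega(A)\otimes_{C^\infty(M)}\Gamma(E)$ a $dg$-module. These modules and their $\Omega(A)$-linear maps form the $dg$-category $\RRep(A)$. The component of $D$ that preserves the degree in $\Omega(A)$ is a differential $\partial$ on $E$.
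\end{definition}

Lie algebroids are the case $W=W^1=A^*$.

\begin{remark}\label{rem:cochains}
Let $X$ be a simplicial set, with graded vector spaces $E_x,E'_x$ attached to its vertices. A cochain $\phi$ of degree $|\phi|$ assigns to each $k$-simplex $\sigma$ a linear map $\phi_k(\sigma):E_{v_k\sigma}\to E'_{v_0\sigma}$ of degree $|\phi|-k$. It is \emph{normalized} if it vanishes on degenerate simplices. Write $\sigma_{[i,j]}$ for the face spanned by $v_i,\dots,v_j$. The formulas
\[
(\phi'\phi)_k(\sigma)=\sum_{j=0}^k(-1)^{j|\phi|}\phi'_j(\sigma_{[0,j]})\,\phi_{k-j}(\sigma_{[j,k]}),
\qquad
(\delta\phi)_k(\sigma)=\sum_{j=1}^{k-1}(-1)^{j+|\phi|}\phi_{k-1}(d_j\sigma)
\]
define an associative product and a derivation of square zero.

A cochain $F$ of degree one is \emph{unital} if $F_1(s_0x)=\id$ and the $F_k$ with $k>1$ vanish on degenerate simplices. Its \emph{curvature} is $R(F)=\delta F+FF$. The curvature of a unital cochain is normalized: on a degenerate $k$-simplex $s_i\tau$, the only terms that survive are two copies of $F_{k-1}(\tau)$ with opposite signs.

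A \emph{unital representation up to homotopy} of $X$ is a unital $F$ with $R(F)=0$. The morphisms from $F$ to $F'$ are the normalized cochains, with differential
\begin{equation}\label{eq:D}
\DD\phi=\delta\phi+F'\phi-(-1)^{|\phi|}\phi F.
\end{equation}
This is the $dg$-category $\URRep(X)$ of \cite[\S2.1]{AS}.
\end{remark}

We use the simplices $\Delta_k=\{1\geq t_1\geq\dots\geq t_k\geq0\}$. The coordinate $t_j$ equals $1$ at the vertices $v_j,\dots,v_k$ and $0$ at the others. In particular $v_0$ is the origin. From now on $X=\Pi_\infty(A)$ is the simplicial set with
\[
X_k=\Hom_{\mathsf{DGCA}}(\Omega(A),\Omega(\Delta_k)),\qquad X_0=M.
\]

\begin{definition}
A \emph{plot} of $X_k$ is a family $(\sigma_u)_{u\in U}$, with $U$ a manifold, such that $\sigma_u(f)(t)$ is smooth in $(u,t)\in U\times\Delta_k$ for every $f\in\Omega(A)$. Given graded vector bundles $E,E'$ over $M$, a cochain is \emph{smooth} if its restriction to every plot is a smooth section of $\Hom(v_k^*E,v_0^*E')$.

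The objects of $\SRep(X)$ are the pairs $(E,F)$, where $E$ has finite total rank and $F$ is a smooth unital representation up to homotopy on $E$. The morphisms are the smooth normalized cochains.
\end{definition}

An \emph{isomorphism} in a $dg$-category will mean an invertible closed morphism of degree zero. In all our categories, a closed morphism of degree zero is an isomorphism as soon as its leading component $\phi_0:E\to E'$ is invertible. The inverse is given by a geometric series, which is finite for degree reasons.

\begin{remark}\label{rem:AS}
We will use the following results from \cite[\S\S3--4]{AS}. For a Lie algebroid $A$ there is a unital $\Ainf$ functor $\int:\RRep(A)\to\URRep(\Pi_\infty(A))$, which commutes with pull backs. To evaluate it on a simplex, one pulls everything back to $\Delta_k$ and trivializes the bundles. A representation then becomes $d+\omega$, and a morphism becomes a form $\eta$, both with values in linear maps. Up to the signs for suspensions fixed in \cite{AS},
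\begin{equation}\label{eq:series}
\begin{aligned}
F&=\mathbf 1+\sum_{m\geq1}\overline\psi_m(\omega,\dots,\omega),\\
\int_n(\eta^1,\dots,\eta^n)&=\sum\overline\psi_m(\omega^0,\dots,\omega^0,\eta^1,\omega^1,\dots,\omega^{n-1},\eta^n,\omega^n,\dots,\omega^n).
\end{aligned}
\end{equation}
Here $\mathbf 1$ is the identity on every $1$-simplex, and $\overline\psi$ is Gugenheim's $\Ainf$ morphism, tensored with the composition of linear maps. The result does not depend on the trivializations.

The map $\overline\psi_1$ is integration up to sign, and it is evaluation on $0$-forms. For $m>1$, the value of $\overline\psi_m$ on a $k$-simplex is an iterated integral over $\Delta_m\times[0,1]^{k-1}$. It vanishes if $k=0$, and also if one of the arguments is a $0$-form.

Since only pull backs to simplices are involved, the same definition applies to any $\Linf$-algebroid; compare \cite{HP}.
\end{remark}

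\subsection{Some examples}

\begin{example}
If $A$ is the zero algebroid over $M$, then all simplices of positive dimension are degenerate. Both $\RRep(A)$ and $\SRep(X)$ are the $dg$-category of complexes of vector bundles on $M$.
\end{example}

\begin{example}\label{ex:character}
Let $A$ be the abelian Lie algebra $\R$, so that a $1$-simplex is a $1$-form $a$ on $[0,1]$. For any additive map $\chi:\R\to\R$, the formula $F_1(a)=\exp\chi(\int_0^1 a)$ defines a unital representation on a line. The action of the $1$-simplices on the cohomology of the fiber is invariant under homotopy equivalence, and it is continuous for representations of the form $\int[E]$. Hence $F$ is not in the essential image of $\int$ if $\chi$ is discontinuous. Smoothness therefore cannot be omitted from the main theorem.
\end{example}

\section{Families of simplices}\label{s:families}

In this section we construct the $dg$-category $\PRep(A)$ and the functors $r$ and $p$. The main point is that smooth cochains can be evaluated on families of simplices with nilpotent parameters.

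\subsection{Test algebras}

\begin{definition}
A \emph{graded test algebra} is an algebra $B=\bigoplus_{q\geq0}\Gamma(U,\mathbf B^q)$, where $\mathbf B$ is a locally trivial bundle of graded commutative algebras over a manifold $U$. We require that each $\mathbf B^q$ have finite rank and that the fibers of $\mathbf B^0$ be of the form $\R\oplus\mathfrak n$, with $\mathfrak n$ a nilpotent ideal.

A \emph{test algebra} is a graded test algebra with a differential $Q_B$. It is \emph{of Weil type} if it is concentrated in degree zero. Morphisms are continuous unital homomorphisms of graded $\R$-algebras, which in the case of test algebras must commute with the differentials.
\end{definition}

\begin{remark}
Continuity is automatic: in local coordinates, a homomorphism substitutes nilpotent displacements into Taylor series \cite[\S35]{KMS}. Examples of test algebras are $C^\infty(U)$ and $\Omega(A)$. If $B$ is a test algebra, then $B^0=B/B^{>0}$ is one of Weil type.

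For $N=\R$ or $N=\Delta_k$, let $B(N)$ be the algebra of smooth sections of $\mathbf B\otimes\Lambda T^*N$ over $U\times N$, with differential $Q_B+d$. Then $B(\R)$ is again a test algebra. We put
\[
X_k(B)=\Hom_{\mathsf{DGCA}}(\Omega(A),B(\Delta_k)).
\]
This is a simplicial set, and it is functorial in $B$. We have $X(\R)=X$, and $X_k(C^\infty(U))$ is the set of plots with domain $U$. The reduction of $\sigma\in X_k(B)$ modulo $B^{>0}$ is denoted by $\bar\sigma\in X_k(B^0)$.

A vertex $x\in X_0(B)$ and a graded vector bundle $E$ give a graded $B$-module $x^*E=B\otimes_{C^\infty(M)}\Gamma(E)$. It is a $dg$-module if $E\in\RRep(A)$.
\end{remark}

\begin{definition}
A \emph{cochain with parameters} assigns to every test algebra $B$ and every $\sigma\in X_k(B)$ a graded $B$-linear map
\[
\phi_k(\sigma):(v_k\sigma)^*E\longrightarrow(v_0\sigma)^*E',
\]
compatibly with base change along morphisms $B\to B'$. It has \emph{weight} $q$ if its values lie in $B^q\otimes\Hom(E,E')$.
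\end{definition}

A cochain with parameters of degree $n$ is the sum of components with values in $B^q\otimes\Hom^{n-k-q}(E,E')$. Since $E$ and $E'$ have finite total rank, only finitely many pairs $(k,q)$ occur for each $n$. Thus the filtrations by $k$ and by $q$ are finite in each degree.

\subsection{Nilpotent parameters}

Let $\UU$ be an open subset of a Fr\'echet space $L$, and let $B$ be of Weil type. We denote by $\UU(B)$ the set of smooth sections of $\mathbf B\otimes L$ whose reduction $U\to L$ takes values in $\UU$.

The next lemma is a substitute for the manifold structure on $X_k$ constructed in \cite{SS}, and its proof uses the idea of the Homotopy Lemma of that paper.

\begin{lemma}\label{lem:retract}
For every $k$ there is an open subset $\UU$ of a Fr\'echet space such that the functor $B\mapsto X_k(B)$, on test algebras of Weil type, is a retract of the functor $B\mapsto\UU(B)$.
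\end{lemma}

\begin{proof}
Choose finitely many sections $\theta^a\in\Gamma(W^{n_a})$, and sections $e_a$ of the dual bundles, such that $w=\sum_a\langle e_a,w\rangle\theta^a$ for all $w\in W^j$ with $j\leq k+1$. We regard $e_a$ as a derivation of $\Omega(A)$ of degree $-n_a$.

Let $\sigma\in X_k(B)$. Pulling it back along $[0,1]\times\Delta_k\to\Delta_k$, $(s,t)\mapsto st$, gives a morphism $\sigma_s+ds\,\eta_s$. Here $\sigma_s\in X_k(B)$, $\sigma_1=\sigma$, and $\sigma_0$ is the constant simplex at $x=v_0\sigma$. The map $\eta_s$ is a derivation of degree $-1$ along $\sigma_s$, and
\[
\partial_s\sigma_s=d\eta_s+\eta_sQ .
\]
Put $b^a_s=\eta_s(\theta^a)\in B(\Delta_k)^{n_a-1}$. Comparing values on generators shows that $\eta_s=\sum_ab^a_s\,\sigma_se_a$. Since $d\sigma_s=\sigma_sQ$, we obtain
\begin{equation}\label{eq:ode}
\partial_s\sigma_s=\sum_a\Big((db^a_s)\,\sigma_se_a+b^a_s\,\sigma_s[e_a,Q]\Big),\qquad\sigma_0=x .
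\end{equation}
The pair $(x,b)$ is a $B$-point of $M\times L$, where $L=\bigoplus_aC^\infty([0,1],\Omega^{n_a-1}(\Delta_k))$.

Conversely, given a $B$-point $(x,b)$, regard \eqref{eq:ode} as an equation for homomorphisms of graded algebras $\sigma_s:\Omega(A)\to B(\Delta_k)$. At each $(u,t)\in U\times\Delta_k$ it is an ordinary differential equation on a finite dimensional manifold, namely that of homomorphisms into $\mathbf B_u\otimes\Lambda T^*_t\Delta_k$. Modulo the nilpotent ideal of this algebra, it is the equation for an integral curve of the time dependent vector field $\sum_{n_a=1}b^a_s\,e_aQ$ on $M$. If we filter by the powers of the ideal, the remaining components satisfy, one after the other, inhomogeneous linear equations. So \eqref{eq:ode} has a solution for $s\in[0,1]$ if and only if the reduced equation has one for every $(u,t)$. This solution is unique, smooth in $(u,t)$, and natural in $B$. As $\Delta_k$ is compact, the condition says that $(x,b)$ is a $B$-point of a certain open subset $\UU_0\subset M\times L$.

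We claim that the solution commutes with the differentials. The defect $\kappa_s=d\sigma_s-\sigma_sQ$ is a derivation along $\sigma_s$. Using \eqref{eq:ode} and $[[e_a,Q],Q]=0$, one finds
\[
\partial_s\kappa_s=\sum_a(-1)^{n_a}\Big((db^a_s)\,\kappa_se_a-b^a_s\,\kappa_s[e_a,Q]\Big).
\]
At each $(u,t)$ this is a homogeneous linear equation for the values of $\kappa_s$ on finitely many local generators. Since $\kappa_0=0$, we get $\kappa_1=0$.

We now have natural maps $X_k(B)\to\UU_0(B)\to X_k(B)$, given by $\sigma\mapsto(x,b)$ and $(x,b)\mapsto\sigma_1$. Their composition is the identity by the uniqueness of solutions. Finally, embed $M$ in some $\R^m$. A tubular neighborhood exhibits $\UU_0$ as a smooth retract of an open subset $\UU\subset\R^m\times L$.
\end{proof}

\begin{proposition}\label{prop:weightzero}
Restriction to $B=\R$ is a bijection from cochains with parameters of weight zero to smooth cochains. It is compatible with products, faces and degeneracies.
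\end{proposition}

\begin{proof}
By naturality with respect to $B\to B^0$, a cochain of weight zero satisfies $\phi(\sigma)=\phi(\bar\sigma)$. So it is the same as a natural assignment on test algebras of Weil type. Taking $B=C^\infty(U)$ and evaluating at the points of $U$ shows that its restriction is smooth.

Suppose first that $E$ and $E'$ are trivial line bundles. For the functor $\UU(-)$, restriction from natural functions to smooth functions is bijective by Lemma~\ref{lem:weil}. This property passes to retracts, so Lemma~\ref{lem:retract} gives the claim.

In general, write $E$ and $E'$ as images of idempotent matrices $e,e'$ of functions on $M$. A cochain is then a matrix $c$ of scalar cochains with $c=e'(v_0)\,c\,e(v_k)$. By uniqueness, this equation holds for the extension of $c$ if it holds for $c$. The compatibilities hold because restriction commutes with these operations.
\end{proof}

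\subsection{Representations with parameters}

\begin{definition}
An object of the $dg$-category $\PRep(A)$ consists of $(E,D)\in\RRep(A)$ and cochains with parameters $F_k$, $k\geq1$, subject to the following condition. For $x\in X_0(B)$, let $F_0(x)$ be the differential of $x^*E$. Then $F=F_0+F_1+\cdots$ must be a unital representation up to homotopy of $X(B)$, for every test algebra $B$.

The morphisms are the normalized cochains with parameters, with the product of Remark~\ref{rem:cochains} and the differential \eqref{eq:D}.
\end{definition}

The operators $F_0(x)$ are not $B$-linear. However, they enter \eqref{eq:D} only through graded commutators, which are $B$-linear by the Leibniz rule.

\begin{remark}\label{rem:rp}
The functor $X_0(-)$ is represented by $\Omega(A)$. By Yoneda's lemma, a $0$-cochain with parameters is the same as a morphism in $\RRep(A)$. Keeping only the components with $k=0$ thus defines a $dg$-functor
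\[
r:\PRep(A)\longrightarrow\RRep(A).
\]
Restriction to $B=\R$ defines a $dg$-functor
\[
p:\PRep(A)\longrightarrow\SRep(X).
\]
By Proposition~\ref{prop:weightzero}, $p$ amounts to keeping only the components of weight zero. Both functors are surjective on the complexes of morphisms.
\end{remark}

\section{The integration $\Ainf$ functor}\label{s:functor}

In this section we prove the main theorem. We first lift $\int$ to $\PRep(A)$, and then study the functors $r$ and $p$ in turn.

\subsection{Holonomy with parameters}

\begin{proposition}\label{prop:lift}
There is an $\Ainf$ functor $\JJ:\RRep(A)\to\PRep(A)$ such that $r\circ\JJ=\id$ and $p\circ\JJ=\int$. In particular, $\int$ takes values in $\SRep(X)$.
\end{proposition}

\begin{proof}
Let $\sigma\in X_k(B)$ and $E\in\RRep(A)$. The $dg$-module $\sigma^*E$ over $B(\Delta_k)$ is, as a graded module, the image of a smooth family of idempotent matrices $e(t)$ over $B^0$. Solving $\partial_sT=[\partial_se,e]\,T$ along the rays from $v_0$ conjugates this family to a constant one. Hence there is a trivialization
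\[
\sigma^*E\cong B(\Delta_k)\otimes_BP,\qquad P=(v_0\sigma)^*E .
\]
In it, the differential becomes $d+\omega_0+\omega_1+\cdots$, where $\omega_i$ is an $i$-form on $\Delta_k$ with values in operators on $P$. By the Leibniz rule, $\omega_0(t)$ is a differential on the $B$-module $P$, and the $\omega_i$ with $i\geq1$ have $B$-linear values. Morphisms in $\RRep(A)$ give forms with $B$-linear values.

We define $\JJ$ by the series \eqref{eq:series}. By Remark~\ref{rem:AS}, $\omega_0$ contributes only to $F_0$, so all other terms are $B$-linear. Only finitely many of the $B^q$ are involved, so these terms are iterated integrals of products of matrices that depend smoothly on $u\in U$. The simplex $\Delta_m$ has volume $1/m!$. On a compact subset of $U$, the derivatives of a given order of the terms with $m$ factors are therefore bounded by $C^m/m!$. Thus the series converge in the $C^\infty$ topology. They commute with base change when the trivialization is transported along.

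It remains to check independence of the trivialization, the structure equations, unitality, normalization and the $\Ainf$ relations. If $B$ is finite dimensional, then $\sigma^*E$ is a representation up to homotopy of $T\Delta_k$ of finite rank, and our series are those of its integral. In that case all the assertions are contained in Remark~\ref{rem:AS}.

In general, let $\mathfrak m_u\subset B$ be the maximal ideal at $u\in U$. We have $Q_B\mathfrak m_u\subset B^{>0}\subset\mathfrak m_u$. So the quotients $B/(\mathfrak m_u^N+B^{>N})$ are finite dimensional test algebras. As $u$ and $N$ vary, they separate the elements of any finitely generated projective $B$-module. The identities to be checked hold over each of these quotients, and hence over $B$.

On a vertex, $\JJ_1$ is base change and the $\JJ_n$ with $n>1$ vanish. This gives $r\circ\JJ=\id$. For $B=\R$ we recover $\int$.
\end{proof}

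\subsection{Contracting the simplices}

Fix a smooth function $\beta:\R\to[0,1]$ with $\beta(0)=0$ and $\beta(1)=1$. For $\sigma\in X_k(B)$, let
\begin{equation}\label{eq:tilde}
\tilde\sigma\in X_k(B(\R))
\end{equation}
be the pull back of $\sigma$ along $\R\times\Delta_k\to\Delta_k$, $(s,t)\mapsto\beta(s)t$. It restricts to $\sigma$ at $s=1$, and to the constant simplex at $v_0\sigma$ at $s=0$. Since the degeneracy maps between simplices are linear, $\widetilde{s_i\sigma}=s_i\tilde\sigma$.

\begin{proposition}\label{prop:r}
The functor $r$ induces surjective quasi-isomorphisms on the complexes of morphisms.
\end{proposition}

\begin{proof}
The kernel of $r$ consists of the normalized cochains with $\phi_0=0$. Filter it by the simplicial degree $k\geq1$. On the $k$-th graded piece, the differential acts on each value $\phi_k(\sigma)$ by the differential $D$ of the $dg$-module
\[
N_\sigma=\Hom_B\big((v_k\sigma)^*E,(v_0\sigma)^*E'\big).
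\]
It suffices to contract these graded pieces.

The $dg$-module $N_{\tilde\sigma}$ over $B(\R)$ restricts to $N_\sigma$ at $s=1$. By naturality, its element $\phi_k(\tilde\sigma)$ restricts to $\phi_k(\sigma)$ at $s=1$. It restricts to zero at $s=0$, because a constant $k$-simplex is degenerate. Let $K:N_{\tilde\sigma}\to N_\sigma$ be the operator of Lemma~\ref{lem:poincare}, and put
\[
(K\phi_k)(\sigma)=K\big(\phi_k(\tilde\sigma)\big).
\]
This is natural in $B$, and it is normalized because $\widetilde{s_i\sigma}=s_i\tilde\sigma$. The lemma gives $DK\phi_k+KD\phi_k=\phi_k$.
\end{proof}

\subsection{Contracting the parameters}

We would like to multiply the parameters of degree $q$ by the $q$-th power of a function on the simplex. To make room for this operation, we relax the notion of a simplex.

\begin{definition}
Let $B$ be a graded test algebra. An \emph{almost simplex} over $B$ is a homomorphism of graded algebras $g:\Omega(A)\to B(\Delta_k)$ whose reduction $\bar g$ modulo $B^{>0}$ belongs to $X_k(B^0)$. Almost simplices form a simplicial set $X^\flat(B)$.

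Cochains on $X^\flat$ are defined in the same way as cochains with parameters, but are required to be natural for all morphisms of graded test algebras.
\end{definition}

If $B$ has a differential, then $X(B)\subset X^\flat(B)$.

\begin{lemma}\label{lem:flat}
Every cochain with parameters extends uniquely to a cochain on $X^\flat$. The extension is compatible with weights, products, faces and degeneracies.
\end{lemma}

\begin{proof}
Let $\epsilon$ be a variable of degree $-1$. For a graded test algebra $B$, put
\[
\hat B=B\oplus\epsilon B^{>0}\subset B[\epsilon],
\]
with differential $\partial/\partial\epsilon$. This is a test algebra, and it is functorial in $B$. Setting $\epsilon=0$ defines a morphism $\hat B\to B$ of graded test algebras.

For $g\in X^\flat_k(B)$, the map $gQ-dg$ is a derivation along $g$ with values in $B^{>0}(\Delta_k)$. Hence
\[
\hat g=g+\epsilon\,(gQ-dg):\Omega(A)\longrightarrow\hat B(\Delta_k)
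\]
is a homomorphism of graded algebras. It satisfies
\[
(\partial/\partial\epsilon+d)\,\hat g=gQ-\epsilon\,dgQ=\hat gQ,
\]
so $\hat g\in X_k(\hat B)$. Given a cochain with parameters $\phi$, define
\[
\phi^\flat(g)=\phi(\hat g)\big|_{\epsilon=0}.
\]
This is natural for morphisms of graded test algebras.

Suppose that $B$ has a differential and that $g\in X_k(B)$. Then $gQ-dg=Q_Bg$. So $\hat g$ is the image of $g$ under the morphism of test algebras $B\to\hat B$, $b\mapsto b+\epsilon Q_Bb$. By naturality $\phi^\flat(g)=\phi(g)$, that is, $\phi^\flat$ extends $\phi$. Any other extension is natural for $\hat B\to B$, which sends $\hat g$ to $g$, and is therefore equal to $\phi^\flat$. The compatibilities follow from uniqueness.
\end{proof}

Let $(E,F)$ and $(E',F')$ be objects of $\SRep(X)$. By Proposition~\ref{prop:weightzero}, we may regard $F$ and $F'$ as cochains with parameters of weight zero. Formula \eqref{eq:D} then defines a differential $\DD^0$ on the space $C_q(E,E')$ of normalized cochains with parameters of weight $q$.

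\begin{proposition}\label{prop:acyclic}
For $q>0$, the complex $(C_q(E,E'),\DD^0)$ is acyclic.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:flat} we may work on $X^\flat$. For a function $\lambda$ on $\Delta_k$, let $m_\lambda$ be the endomorphism of the graded algebra $B(\Delta_k)$ that multiplies $B^j\otimes\Omega(\Delta_k)$ by $\lambda^j$. It is the identity on $B^0(\Delta_k)$. So it acts on almost simplices without changing their reductions, or the modules attached to their vertices.

For $g\in X^\flat_k(B)$ and $0\leq i\leq k$, put
\[
h_ig=m_{t_{i+1}}(s_ig)\in X^\flat_{k+1}(B).
\]
The function $t_{i+1}$ is affine, and it is $0$ at $v_0,\dots,v_i$ and $1$ at the other vertices. It follows that the $h_i$ satisfy the identities of a simplicial homotopy:
\begin{gather*}
d_0h_0=\id,\qquad d_{k+1}h_k=m_0,\qquad d_{i+1}h_i=d_{i+1}h_{i+1}\quad(i<k),\\
d_jh_i=h_{i-1}d_j\quad(j<i),\qquad d_jh_i=h_id_{j-1}\quad(j>i+1),\\
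h_is_j=s_{j+1}h_i\quad(i\leq j),\qquad h_is_j=s_jh_{i-1}\quad(i>j).
\end{gather*}
Define $(h\phi)(g)=\sum_{i=0}^k(-1)^i\phi(h_ig)$. By the last line, $h$ preserves normalized cochains. Moreover $m_0g$ is defined over the subalgebra $B^0$, so that $\phi(m_0g)=0$ whenever $\phi$ has positive weight.

Write $\DD^0=\sum_{j\geq0}\DD_j$, where $\DD_j$ raises the simplicial degree by $j$. The term $\DD_0$ is the graded commutator with $\partial$, and it commutes with $h$. On cochains of degree $n$ we have $\DD_1=(-1)^n\delta_F$, where for a $(k+1)$-simplex $g$
\[
(\delta_F\phi)(g)=F'_1(\bar g_{[0,1]})\,\phi(d_0g)+\sum_{j=1}^{k}(-1)^j\phi(d_jg)+(-1)^{k+1}\phi(d_{k+1}g)\,F_1(\bar g_{[k,k+1]}).
\]

Now let $g$ be a $k$-simplex. The reduction of $h_ig$ is $s_i\bar g$. Its first edge is degenerate if $i=0$, and is the first edge of $\bar g$ otherwise. Its last edge is degenerate if $i=k$, and is the last edge of $\bar g$ otherwise. Since $F$ and $F'$ are unital, the usual cancellation for a simplicial homotopy goes through, and gives
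\[
(\delta_Fh\phi+h\delta_F\phi)(g)=\phi(g)-\phi(m_0g)=\phi(g).
\]

Put $H=(-1)^nh$ on cochains of degree $n$. We have shown that
\[
\DD^0H+H\DD^0=-\id+N,
\]
where $N=\sum_{j\geq2}(\DD_jH+H\DD_j)$ raises the simplicial degree. The operator $N$ is nilpotent in each degree. So $-\id+N$ is an invertible chain map that is homotopic to zero, and the complex is acyclic.
\end{proof}

\begin{proposition}\label{prop:p}
The functor $p$ induces surjective quasi-isomorphisms on the complexes of morphisms, and it is surjective on objects.
\end{proposition}

\begin{proof}
The kernel of $p$ consists of the normalized cochains of positive weight. Filter it by the weight. The operator $F_0-\partial$ raises the weight, so the graded pieces are the complexes of Proposition~\ref{prop:acyclic}. This proves the first claim.

Let $(E,F)\in\SRep(X)$, and regard $F$ as a cochain of weight zero. Choose a degree preserving connection on $E$. Composing it with the map $\Omega^1(M)\to\Omega^1(A)$, $f\,dg\mapsto f\,Qg$, and extending by the Leibniz rule, we obtain an operator $\nabla$ on $\Omega(A)\otimes_{C^\infty(M)}\Gamma(E)$. It induces an operator on each $x^*E$. Adding this to $F_0$ gives a unital cochain $F^{(1)}=F+\nabla$ on every $X(B)$, whose component at a vertex satisfies the Leibniz rule.

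Suppose inductively that $F^{(q)}$ has been obtained from $F^{(1)}$ by adding a normalized cochain with parameters of positive weight. Its curvature $R=R(F^{(q)})$ is $B$-linear by the Leibniz rule, and is normalized by Remark~\ref{rem:cochains}. Suppose also that all components of $R$ have weight at least $q$. For $q=1$ this holds because $R(F)=0$.

Let $R_q$ be the component of $R$ of weight $q$. The weight $q$ part of the Bianchi identity
\[
\delta R+F^{(q)}R-RF^{(q)}=0
\]
says that $\DD^0R_q=0$. By Proposition~\ref{prop:acyclic}, $R_q=\DD^0\xi$ for some $\xi\in C_q(E,E)$ of degree one. Put $F^{(q+1)}=F^{(q)}-\xi$. Its curvature is
\[
R-\big(\delta\xi+F^{(q)}\xi+\xi F^{(q)}\big)+\xi\xi,
\]
and all components of this cochain have weight at least $q+1$.

The weights of a cochain of degree two are bounded, so after finitely many steps the curvature vanishes. The component with $k=0$ of the resulting cochain is then a representation up to homotopy $D$ of $A$ on $E$. We have obtained an object of $\PRep(A)$ that $p$ sends to $(E,F)$.
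\end{proof}

\subsection{The correspondence}

\begin{theorem}\label{thm:main}
For every $\Linf$-algebroid $A$, the $\Ainf$ functor $\int:\RRep(A)\to\SRep(\Pi_\infty(A))$ is a quasi-equivalence. More precisely:
\begin{enumerate}
\item For all $E,E'\in\RRep(A)$, the map $\int_1:\RHom(E,E')\to\RHom(\int[E],\int[E'])$ is a quasi-isomorphism.
\item For every $(E,F)\in\SRep(\Pi_\infty(A))$ there is a representation up to homotopy $D$ of $A$ on the complex $(E,F_0)$, and an isomorphism $\phi:(E,F)\to\int[E,D]$ with $\phi_0=\id$.
\item The functor $\int$ induces a bijection on isomorphism classes of objects.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $r\circ\JJ_1=\id$, so $\JJ_1$ is a quasi-isomorphism by Proposition~\ref{prop:r}. By Proposition~\ref{prop:p}, so is $\int_1=p\circ\JJ_1$. This proves the first statement.

For the second, Proposition~\ref{prop:p} provides $\mathbf E\in\PRep(A)$ with $p(\mathbf E)=(E,F)$. Let $(E,D)=r(\mathbf E)$. The map
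\[
r:\RHom(\mathbf E,\JJ(E,D))\longrightarrow\RHom((E,D),(E,D))
\]
is a surjective quasi-isomorphism, and so it is surjective on cocycles. Lift the identity to a closed morphism, and let $\phi$ be its image under $p$. Then $\phi$ is closed and $\phi_0=\id$, so $\phi$ is an isomorphism.

For the third statement, note that $\int_1$ preserves leading components, so isomorphic representations have isomorphic integrals. Conversely, an isomorphism $\int[E]\to\int[E']$ lifts along $p$ to a closed morphism $\JJ(E)\to\JJ(E')$. Its image under $r$ is closed and has the same leading component, so it is an isomorphism $E\to E'$. Surjectivity is the second statement.
\end{proof}

\section{Examples and applications}\label{s:examples}

We now specialize the theorem to cohomology, to foliations and to truncations, and then compare integration with differentiation.

\subsection{An $\Ainf$ de Rham theorem}

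The trivial representation of $A$ on a line integrates to the trivial representation of $\Pi_\infty(A)$. Applying Theorem~\ref{thm:main} to the morphisms out of it gives the following.

\begin{corollary}
For every $\Linf$-algebroid $A$, Gugenheim's iterated integrals define an $\Ainf$ quasi-isomorphism from $\Omega(A)$ to the algebra of smooth normalized cochains on $\Pi_\infty(A)$. For every $E\in\RRep(A)$, integration induces an isomorphism
\[
H(A,E)\cong H_{\mathrm{sm}}\Big(\Pi_\infty(A),\int[E]\Big).
\]
\end{corollary}

\subsection{Foliations}

Let $V,V'\in\SRep(\Pi_\infty(A))$. For an open set $U\subset M$, let $\mathcal H(U)$ be the complex of morphisms between their restrictions to $\Pi_\infty(A|_U)$. This is a presheaf of complexes, and we denote its sheafification by $\mathcal H^\#$. For regular foliations, the next statement is the ``Raw Hom comparison'' conjecture of \cite[\S2]{Z1}.

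\begin{corollary}\label{cor:zeng}
The natural map $\mathcal H(M)\to\Gamma(M,\mathcal H^\#)$ is a quasi-isomorphism.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main} we may assume that $V=\int[E]$ and $V'=\int[E']$. Consider the complex of sheaves $\mathcal S(U)=\RHom(E|_U,E'|_U)$. The theorem, applied to $A|_U$, shows that $\mathcal S(U)\to\mathcal H(U)$ is a quasi-isomorphism for every $U$. Hence $\mathcal S\to\mathcal H^\#$ is a quasi-isomorphism on stalks.

Both complexes are bounded below. Their terms are sheaves of $C^\infty_M$-modules, where, as in \cite{Z1}, functions act on cochains through the vertex $v_0$. These sheaves are fine, so the composition $\mathcal S(M)\to\mathcal H(M)\to\Gamma(M,\mathcal H^\#)$ is a quasi-isomorphism. Since the first map is one, so is the second.
\end{proof}

\subsection{$\Pi_\infty(-)$ vs $\Pi_n(-)$}

Let $n\geq1$. Consider the equivalence relation on $X_n$ generated by $d_n\tau\sim d_{n+1}\tau$, for all $\tau\in X_{n+1}$ with $d_i\tau=s_{n-1}d_id_n\tau$ for $i<n$. This is homotopy relative to the boundary. Let $\Pi_n(A)$ be the quotient of $X$ in which two $k$-simplices are identified if their pull backs along every monotone map $[n]\to[k]$ are equivalent. We call a cochain on $\Pi_n(A)$ smooth if its pull back to $X$ is smooth.

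It is known that the integral of an $n$-term representation descends to $\Pi_n(A)$; see \cite{HP}, and \cite{BO} for $n=2$. Our theorem supplies the converse.

\begin{corollary}
Integration is an equivalence between the homotopy category of representations up to homotopy of $A$ concentrated in degrees $0,\dots,n-1$, and that of smooth unital representations up to homotopy of $\Pi_n(A)$ concentrated in these degrees.
\end{corollary}

\begin{proof}
Let $(E,F)\in\SRep(X)$ be concentrated in these degrees, so that $F_k=0$ for $k>n$. For $\tau$ as above, the simplices $\tau$ and $s_nd_n\tau$ have the same faces $d_0,\dots,d_n$, and their last edge is degenerate. Subtracting their structure equations gives $F_n(d_n\tau)=F_n(d_{n+1}\tau)$. So $F$ descends to $\Pi_n(A)$.

A morphism of degree at most zero between two such objects has $\phi_k=0$ for $k\geq n$, and so it descends as well. The claim now follows from the first two parts of Theorem~\ref{thm:main}.
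\end{proof}

\subsection{Differentiation and integration}

Let $G$ be a Hausdorff Lie groupoid with Lie algebroid $A$. We write $G_k$ for the $k$-simplices of its nerve, and $\URRep(G)$ for the $dg$-category of smooth unital representations up to homotopy of the nerve. A simplex $\sigma:T\Delta_k\to A$ integrates to a morphism $\check\sigma$ from the pair groupoid of $\Delta_k$ to $G$. The formula
\[
\pi(\sigma)=\big(\check\sigma(v_0,v_1),\dots,\check\sigma(v_{k-1},v_k)\big)
\]
defines a simplicial map from $X$ to the nerve, which is smooth on plots.

\begin{remark}\label{rem:Psi}
Differentiation is a $dg$-functor $\Psi:\URRep(G)\to\RRep(A)$; see \cite[\S3]{AS2} and \cite[\S\S1.2, 5.2]{AS}. We need two of its properties:
\begin{itemize}
\item[i)] It does not change the underlying complexes of vector bundles, or the leading components of morphisms.
\item[ii)] It commutes with pull back along morphisms of Lie groupoids.
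\end{itemize}
Both can be read off from the definition. The functor is the identity on $0$-cochains, and it sends $F_1$ to the connection given by its derivative at the units. On the fiber $\{v_0=x\}\subset G_k$, the $k$-jet of a normalized $k$-cochain at the unit simplex is a $k$-linear form on $A_x$. Up to a fixed sign, $\Psi$ takes its antisymmetrization.
\end{remark}

Let $G^{[k]}$ be the Lie groupoid of functors $[k]\to G$ and natural transformations. It is the action groupoid for the action of $G^{k+1}$ on $G_k$. Its Lie algebroid $A_k$ is the corresponding action algebroid, so that
\[
\Omega(A_k)=C^\infty(G_k)\otimes_{C^\infty(M^{k+1})}\Omega(A^{k+1})
\]
as graded algebras.

Let $\sigma\in X_k(B)$. By Proposition~\ref{prop:weightzero}, we can evaluate $f\circ\pi$ on $\sigma$ for every $f\in C^\infty(G_k)$, and this defines a homomorphism $C^\infty(G_k)\to B^0$. Together with the vertices $v_i\sigma:\Omega(A)\to B$, it determines a homomorphism of graded algebras
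\[
\gamma(\sigma):\Omega(A_k)\longrightarrow B.
\]
This is natural in $B$ and compatible with faces and degeneracies.

\begin{lemma}\label{lem:gamma}
The homomorphism $\gamma(\sigma)$ commutes with the differentials.
\end{lemma}

\begin{proof}
The defect is a derivation that vanishes on $\Omega(A^{k+1})$, so we only need to check it on functions. Since $G_k$ is embedded in $G^k$ by its edges, we may assume that $k=1$.

Consider $\tilde\sigma\in X_1(B(\R))$ as in \eqref{eq:tilde}. Put $\gamma=\gamma(\tilde\sigma)$ and $\kappa=(Q_B+d)\gamma-\gamma Q$. At $s=0$ the simplex is degenerate, and $\gamma$ is induced by $v_0\sigma$ and the degeneracy $A\to A_1$. So $\kappa$ vanishes there. We must show that it vanishes at $s=1$.

Let $f\in C^\infty(G)$. For fixed $s$, the coefficient of $ds$ in $\kappa(f)$ is a scalar cochain with parameters of weight zero, as a function of $\sigma$. For $B=\R$ it vanishes, because $\gamma$ is then the derivative of a groupoid morphism $\R\times\R\to G^{[1]}$. This morphism is $s\mapsto\check\sigma(0,\beta(s))$ on objects, and $(s,s')\mapsto(1,\check\sigma(\beta(s),\beta(s')))$ on arrows. By Proposition~\ref{prop:weightzero}, the coefficient vanishes for all $B$. Thus $\kappa(f)\in C^\infty(\R,B^1)$.

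Write $Qf=\sum_\alpha f_\alpha\omega^\alpha$, with $f_\alpha\in C^\infty(G)$ and $\omega^\alpha\in\Omega^1(A\times A)$. The identity $(Q_B+d)\kappa+\kappa Q=0$ gives
\[
(Q_B+d)\kappa(f)=-\sum_\alpha\kappa(f_\alpha)\,\gamma(\omega^\alpha).
\]
At each point of $U$, the coefficient of $ds$ in this equation is a homogeneous linear differential equation for the values of $\kappa$ on local coordinates of $G$. Since $\kappa$ vanishes at $s=0$, it vanishes for all $s$.
\end{proof}

\begin{proposition}\label{prop:Lambda}
There is a $dg$-functor $\Phi:\URRep(G)\to\PRep(A)$ with $r\circ\Phi=\Psi$ and $p\circ\Phi=\pi^*$.
\end{proposition}

\begin{proof}
We use the shuffle map of Eilenberg and Mac Lane. An $l$-simplex of the nerve of $G^{[k]}$ is a functor $w:[k]\times[l]\to G$. For a cochain $\phi$ on the nerve of $G$, put
\[
(\sh_k\phi)_l(w)=\sum_c(-1)^{\mathrm{inv}(c)}\phi_{k+l}(w\circ c).
\]
The sum is over the maximal chains $c:[k+l]\to[k]\times[l]$, and $\mathrm{inv}(c)$ counts the pairs in which a step in $[l]$ precedes a step in $[k]$. This is a smooth cochain of degree $|\phi|-k$ on the nerve of $G^{[k]}$, from $v_k^*E$ to $v_0^*E'$. It satisfies
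\begin{equation}\label{eq:shuffle}
\begin{aligned}
\sh_k(\phi'\phi)&=\sum_{j=0}^k(-1)^{j|\phi|}(\sh_j\phi')_{[0,j]}\,(\sh_{k-j}\phi)_{[j,k]},\\
\sh_k(\delta\phi)&=\delta(\sh_k\phi)+\sum_{j=1}^{k-1}(-1)^{j+|\phi|}d_j^*\,\sh_{k-1}\phi .
\end{aligned}
\end{equation}
Here the subscripts denote pull backs along the front and back face morphisms of $G^{[k]}$. The first identity is obtained by cutting a chain at one of its vertices. For the second, delete an inner vertex of a chain. The terms in which this vertex is a corner cancel in pairs, and the remaining ones give the right hand side.

Let $(E,F)\in\URRep(G)$. If $w$ is degenerate in either direction, then so is every $w\circ c$. So $\sh_kF$ for $k\geq1$, and $\sh_k\phi$ for normalized $\phi$, are morphisms in $\URRep(G^{[k]})$. Their pull backs along the degeneracies $G^{[k-1]}\to G^{[k]}$ vanish, except that $s_0^*\,\sh_1F=\id$.

Define $\Phi(E,F)$ to be $\Psi(E,F)$, together with the cochains with parameters
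\[
\sigma\longmapsto\gamma(\sigma)^*\,\Psi(\sh_kF),\qquad\sigma\in X_k(B),\quad k\geq1.
\]
On morphisms, put $\Phi(\phi)_k(\sigma)=\gamma(\sigma)^*\,\Psi(\sh_k\phi)$.

Apply \eqref{eq:shuffle} to $\delta F+FF=0$ and to \eqref{eq:D}. In each case, the term $\delta(\sh_k\,\cdot\,)$ and the two terms that contain $\sh_0F$ or $\sh_0F'$ add up to the differential of $\URRep(G^{[k]})$. By Lemma~\ref{lem:gamma}, $\gamma(\sigma)^*\Psi$ is a $dg$-functor, so it turns this differential into the graded commutator with the differentials at the vertices $v_0\sigma$ and $v_k\sigma$. By property ii), it turns the other terms into the remaining terms of the same equations on $X(B)$. Together with the first line of \eqref{eq:shuffle}, this shows that $\Phi$ is a $dg$-functor.

Since $\sh_0$ is the identity, $r\circ\Phi=\Psi$. The leading component of $\sh_k\phi$ is $\phi_k$, so property i) gives $p\circ\Phi=\pi^*$.
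\end{proof}

\begin{theorem}\label{thm:triangle}
Let $G$ be a Hausdorff Lie groupoid with Lie algebroid $A$. There is an $\Ainf$ natural transformation
\[
\pi^*\ \Longrightarrow\ \int\circ\,\Psi
\]
between functors $\URRep(G)\to\SRep(\Pi_\infty(A))$, whose value at every object is an isomorphism with leading component the identity. In particular, $E\in\RRep(A)$ is isomorphic to $\Psi(\mathcal E)$ if and only if $\int[E]$ is isomorphic to $\pi^*\mathcal E$.
\end{theorem}

\begin{proof}
The $\Ainf$ functors $\Phi$ and $\JJ\circ\Psi$ both become $\Psi$ after composition with $r$. The complex of pre-natural transformations between them is the product, over $m\geq0$ and all sequences of objects $\mathcal E_0,\dots,\mathcal E_m$, of the spaces of linear maps
\[
\mathsf s\RHom(\mathcal E_1,\mathcal E_0)\otimes\dots\otimes\mathsf s\RHom(\mathcal E_m,\mathcal E_{m-1})\longrightarrow\RHom\big(\Phi\mathcal E_m,\JJ\Psi\mathcal E_0\big),
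\]
where $\mathsf s$ denotes suspension. Composition with $r$ maps it onto the complex of pre-natural transformations from $\Psi$ to itself. The filtration of the kernel by $m$ is complete. Its graded pieces are complexes of linear maps into the kernels of $r$, which are acyclic by Proposition~\ref{prop:r}. So the kernel is acyclic, and the identity of $\Psi$ lifts to a natural transformation $\Phi\Rightarrow\JJ\circ\Psi$.

Composing with $p$ gives the required transformation. The last statement follows from the third part of Theorem~\ref{thm:main}.
\end{proof}

\appendix

\section{Appendix}

\subsection{Smooth functions and nilpotent points}

The following lemma is well known; see Kock \cite{Ko} and \cite[\S31]{KM}.

\begin{lemma}\label{lem:weil}
Let $\UU$ be an open subset of a Fr\'echet space, and let $c:\UU\to\R$ be a function whose composition with every smooth map from a manifold to $\UU$ is smooth. Then $c$ extends uniquely to a family of maps $\UU(B)\to B$ that is natural in the test algebra $B$ of Weil type.
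\end{lemma}

\begin{proof}
By \cite[\S\S3--5]{KM}, $c$ has bounded multilinear derivatives $d^jc$ of all orders, which depend smoothly on the base point and obey the chain rule. Write $z\in\UU(B)$ as $z_0+\nu$, with $z_0:U\to\UU$ and $\nu$ nilpotent. Define $c(z)$ by the finite sum
\[
c(z)=\sum_{j\geq0}\frac1{j!}\,d^jc(z_0)(\nu,\dots,\nu).
\]
Let $P:V\to\UU$ be a smooth map from a manifold, and let $a:C^\infty(V)\to B$ be a homomorphism. The chain rule for Taylor expansions gives
\begin{equation}\label{eq:taylor}
c(a_*P)=a(c\circ P).
\end{equation}

Locally on $U$, every $z$ has the form $a_*P$. Indeed, write $\nu=\sum_\alpha\nu_\alpha z_\alpha(u)$, where the $\nu_\alpha$ form a basis of $\mathfrak n$. Take $P(u,y)=z_0(u)+\sum_\alpha y_\alpha z_\alpha(u)$ on a neighborhood of $y=0$, and let $a$ substitute $\nu_\alpha$ for $y_\alpha$.

Any natural extension satisfies \eqref{eq:taylor}, which proves uniqueness. For a morphism $f:B\to B'$ we have, locally, $f(c(z))=(fa)(c\circ P)=c(f_*z)$. This proves naturality.
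\end{proof}

\subsection{Parallel transport of $dg$-modules}

The next lemma is the usual argument for the homotopy invariance of flat superconnections; compare \cite{AQV,CHL,BF}. Let $B$ be a test algebra, and let $(N,D)$ be a $dg$-module over $B(\R)$. Assume that the underlying graded module is induced from a finitely generated projective graded module over $B(\R)^0$. We denote by $N_s$ its restriction to $s\in\R$, which is a $dg$-module over $B$.

\begin{lemma}\label{lem:poincare}
There is a linear map $K:N\to N_1$ of degree $-1$, compatible with base change in $B$, such that $DKn+KDn=n|_1$ for all $n\in N$ with $n|_0=0$.
\end{lemma}

\begin{proof}
Contraction with $\partial/\partial s$ vanishes on $B(\R)^0$, so it defines an operator $\iota$ on $N$. The operator $\mathcal L=D\iota+\iota D$ commutes with $D$, and satisfies
\[
\mathcal L(bn)=(\partial_sb)\,n+b\,\mathcal Ln .
\]
In each degree, $N/ds\,N$ is the space of sections of a vector bundle of finite rank over $U\times\R$. On this bundle $\mathcal L$ is a covariant derivative in the direction of $\R$. Let $\tau_s:N_s\to N_1$ be its parallel transport. By the uniqueness of solutions of linear differential equations, $\tau_s$ is a $B$-linear chain map and is compatible with base change.

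Put $Kn=\int_0^1\tau_s\big((\iota n)|_s\big)\,ds$. Integrating the identity $\partial_s\big(\tau_s(n|_s)\big)=\tau_s\big((\mathcal Ln)|_s\big)$ gives
\[
DKn+KDn=n|_1-\tau_0(n|_0).\qedhere
\]
\end{proof}

\end{document}
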